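# The complexity of the Łukasiewicz μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of model checking for the Łukasiewicz μ-calculus of Mio and Simpson. The problem is PSPACE-complete, already for closed terms without modalities. With $k$ alternating blocks of fixed points it is complete for the $k$-th level of the polynomial hierarchy, already for one fixed formula on Markov chains. The hardness needs both Łukasiewicz connectives. If either is omitted, exact values can be computed in polynomial time, even with thresholds and unbounded alternation. This last result uses the recent polynomial-time algorithm for $\ell_\infty$-contractions. We also show that max-closed semilinear constraint satisfaction is NP-complete, which settles a problem of Bodirsky and Mamino.

## 1. Introduction

Mio and Simpson [13, 14] proposed the Łukasiewicz μ-calculus, Łμ, as a probabilistic counterpart of Kozen's μ-calculus. Its formulas are

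$$\varphi::=X\mid P\mid \overline P\mid q\mid q\varphi\mid \varphi\sqcup\varphi\mid\varphi\sqcap\varphi\mid\varphi\oplus\varphi\mid\varphi\odot\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi ,$$

where $q\in[0,1]$ is rational. A *model* has finitely many states. Each state carries finitely many rational probability distributions on states, and a rational value in $[0,1]$ for each proposition. A *Markov chain* has exactly one distribution per state.

Formulas denote maps from states to $[0,1]$. The connectives $\sqcup,\sqcap$ are maximum and minimum, $\overline P=1-P$, and

$$x\oplus y=\min(1,x+y),\qquad x\odot y=\max(0,x+y-1).$$

The modalities $\Diamond$ and $\Box$ take the largest and smallest expectation over the available distributions (0 and 1 if there are none). A *term* is a formula without modalities or propositions.

The thresholds $\mathbb P_{\ge q}\varphi$ and $\mathbb P_{>q}\varphi$ have value 1 where the comparison holds and 0 elsewhere. They are definable in Łμ [13]. Our upper bounds also allow them as primitives.

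*Model checking* asks whether a closed formula has value at least $q$ at a given state. Numbers are written in binary.

### Previous results

Mio and Simpson evaluated terms in triply exponential time [13], and later in doubly exponential time [14]. They asked how far this could be improved. Kalorkoti [11] obtained single exponential time, and showed that the values of terms have polynomial bit length. The reduction from model checking to terms in [13] costs a further exponential. Groote and Willemse [9] gave an elimination procedure for a more general class of real equation systems.

The fragment without $\oplus$, $\odot$ and thresholds corresponds to stochastic parity games [12]. A closely related calculus with thresholds has model checking in $\mathrm{NP}\cap\mathrm{coNP}$ [4], by way of obligation games [7]. In 2026, fixed points of $\ell_\infty$-contractions were shown to be computable in quasipolynomial time [15] and then in polynomial time (see [16]). This puts stochastic parity games in P.

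To our knowledge, neither NP-hardness nor a PSPACE upper bound was known for Łμ. Two related problems are known to be NP-hard. One is finding the least fixed point of an arbitrary circuit that is promised to be monotone [8]. The other concerns arbitrary, rather than extremal, solutions of min–max linear equations [6].

### New results

Let $\mathcal N_k$ be the class of formulas in which the binders on every branch of the syntax tree form a word in $\nu^*\mu^*\nu^*\cdots$, with $k$ factors. Define $\mathcal M_k$ in the same way, starting with $\mu^*$.

**Theorem 1.** Model checking for Łμ is PSPACE-complete. The value of a closed formula has bit length polynomial in the size of the formula and the model, and is computable in polynomial space. Hardness holds for closed terms whose value is promised to be 0 or 1.

**Theorem 2.** For every $k\ge1$, model checking is $\Sigma_k^p$-complete for $\mathcal N_k$ and $\Pi_k^p$-complete for $\mathcal M_k$. With the value promised to be 0 or 1, hardness holds

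1. for closed terms, and
2. for one fixed formula, on Markov chains with Boolean propositions and transition probabilities $\frac12$ and $1$.

So even approximation is hard, and Łμ has no polynomial reduction to stochastic parity games unless $\mathrm{NP}=\mathrm{PSPACE}$. The next theorem identifies the source of the hardness.

**Theorem 3.** For formulas without $\odot$, and for formulas without $\oplus$, the exact value is computable in time polynomial in the size of the formula and the model. Primitive thresholds and unbounded alternation are allowed.

Each of these two fragments contains the modal μ-calculus, the quantitative μ-calculus of [12], and the encoding of PCTL in [13]. Theorem 3 relies on the contraction algorithm, which we state in Section 5. The other results do not use it.

A relation on $\mathbb Q$ is *max-closed* if it is closed under coordinatewise maximum. Bodirsky and Mamino [2, 3] left open whether max-closed semilinear constraints are tractable.

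**Corollary 4.** Satisfiability over $\mathbb Q$ of conjunctions of the max-closed constraints

$$x=1,\qquad x=-1,\qquad 2x\le y,\qquad x\le y+z,\qquad x\le\max(y,z)$$

is NP-complete.

Section 6 answers a further question of [14]: terms define all monotone piecewise linear functions.

## 2. Equation systems

An *expression* in $x=(x_1,\dots,x_n)$ is built from rational affine functions $a\cdot x+c$ with $a\ge0$, using $\min$, $\max$, and the 0/1-valued *tests* $[e\ge c]$ and $[e>c]$. The constants $c$ may be negative. Every expression is monotone.

A *system* is a list of equations

$$x_j=_{\sigma_j}f_j(x)\qquad(j=1,\dots,n),$$

with *signs* $\sigma_j\in\{\mu,\nu\}$ and $f_j=\min(1,\max(0,e_j))$ for an expression $e_j$. We usually leave this clipping implicit.

Let $L_j$ be the set of affine functions that occur in $f_j$ outside all tests. It contains 0 and 1. The *atoms* of $f_j$ are the members of $L_j$ and the outermost tests. Thus $f_j$ is a min–max combination of its atoms, and at every point it agrees with some member of $L_j$.

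Define maps $S_k:[0,1]^k\to[0,1]^n$ by downward recursion. Let $S_n$ be the identity. For $a\in[0,1]^{k-1}$ put

$$g_a(y)=f_k(S_k(a,y)),\qquad p(a)=\sigma_k y.\,g_a(y),\qquad S_{k-1}(a)=S_k(a,p(a)).$$

All these maps are monotone. The vector $S_k(a)$ begins with $a$ and satisfies the equations of index greater than $k$. The *solution* of the system is the vector $S_0$.

We use the Knaster–Tarski theorem throughout: $\mu y.g(y)$ is the least $y$ with $g(y)\le y$, and $\nu y.g(y)$ is the greatest $y$ with $g(y)\ge y$. We also use two standard consequences of the Bekić principle [1].

* **Blocks.** Consecutive equations of the same sign may be solved simultaneously. If the system consists of blocks $B_1,\dots,B_k$ with signs $\tau_1,\dots,\tau_k$, then
$$S_0=\tau_1X_1\cdots\tau_kX_k.\ f(X_1|_{B_1},\dots,X_k|_{B_k}),\qquad X_i\in[0,1]^n. \tag{1}$$

* **Translation.** A closed formula and a model give a system of polynomial size whose solution contains the values of the formula. Take one variable for each subformula occurrence and state. Its equation is the corresponding semantic clause, where a binder copies its body and a bound variable copies its binder. Each occurrence gets the sign of the nearest binder at or above it (either sign if there is none), and precedes its descendants. Formulas in $\mathcal N_k$ and $\mathcal M_k$ give $k$ blocks, starting with $\nu$ and $\mu$ respectively.

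A system has *height* $H$, for an integer $H\ge2$, if all coefficients and constant terms in all $L_j$ lie in $\frac1H\mathbb Z\cap[-H,H]$. An explicitly given system has a height with $\log H$ polynomial in its size. Put

$$\Delta=(2nH^2)^n .$$

This bounds the absolute determinant of every integer matrix of order at most $n$ whose entries have absolute value at most $2H^2$.

## 3. Upper bounds

The equations of a system can have a continuum of solutions, and the maps $S_k$ can be discontinuous. Naive elimination of variables allows the bit length to double at each step. The following lemma avoids this by showing that the solution is a vertex of the original hyperplane arrangement.

**Lemma 5 (vertex lemma).** Let $a\in[0,1]^m$ and $v=S_m(a)$. Consider those equations $x_j=\ell(x)$, with $j>m$ and $\ell\in L_j$, that hold at $v$. Then $v$ is their only solution in $\mathbb R^n$ that begins with $a$.

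*Proof.* Suppose $v+w$ is another solution. Then $w_j=0$ if $j\le m$ or $v_j\in\{0,1\}$. After multiplying $w$ by a suitable nonzero scalar, some $w_j$ is positive and, for all $j$,

$$|w_j|\le|\ell(v)-v_j|\qquad\text{whenever }\ell\in L_j\text{ and }\ell(v)\ne v_j. \tag{2}$$

In particular $|w_j|\le\min(v_j,1-v_j)$. Define

$$\rho_j:[0,v_j]\to[v_j,1],\qquad \rho_j(y)=\max(v_j,\;y+w_j).$$

Each $\rho_j$ is continuous and monotone, and $\rho_j(0)=v_j$. Let $\rho$ act coordinatewise on vectors and on their initial segments.

*Claim 1. If $0\le x\le v$ and $j>m$, then $f_j(\rho x)\ge\rho_j(f_j(x))$.*

Since $x\le v\le\rho x$, we have $f_j(x)\le v_j\le f_j(\rho x)$. So we may assume that $c=f_j(x)+w_j$ exceeds $v_j$, and we must show $f_j(\rho x)\ge c$. In this case

$$w_j>0,\qquad f_j(x)>v_j-w_j\ge0,\qquad c\le v_j+w_j\le1 .$$

Because $f_j$ is a min–max combination of atoms, it suffices to show that every atom $\alpha$ with $\alpha(x)\ge f_j(x)$ has $\alpha(\rho x)\ge c$.

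* If $\alpha$ is a test, then $\alpha(x)>0$, so $\alpha(\rho x)=1$.
* If $\alpha$ is affine and $\alpha(v)=v_j$, then $\alpha(v+w)=v_j+w_j$. Hence $\alpha(\rho x)\ge\alpha(x+w)=\alpha(x)+w_j\ge c$.
* If $\alpha$ is affine and $\alpha(v)\ne v_j$, then $\alpha(v)\ge\alpha(x)>v_j-w_j$. By (2), $\alpha(\rho x)\ge\alpha(v)\ge v_j+w_j\ge c$.

*Claim 2. If $m\le k\le n$ and $0\le b\le v_{\le k}$, then $S_k(\rho b)\ge\rho S_k(b)$.*

The right side is defined because $S_k(b)\le S_k(v_{\le k})=v$. The case $k=n$ is trivial. Assume the claim for some $k>m$, and let $b\le v_{<k}$. Put $u=p(b)$ and $u'=p(\rho b)$, so that $u\le v_k\le u'$. For $y\le v_k$ we have $g_b(y)\le v_k$, and the induction hypothesis and Claim 1 give

$$g_{\rho b}(\rho_k y)\ge\rho_k(g_b(y)). \tag{3}$$

We show that $\rho_ku\le u'$.

If $\sigma_k=\nu$, then (3) at $y=u$ gives $g_{\rho b}(\rho_ku)\ge\rho_ku$, which suffices.

If $\sigma_k=\mu$, let $y$ be the largest point of $[0,v_k]$ with $\rho_ky\le u'$. It exists because $\rho_k$ is continuous and $\rho_k(0)=v_k\le u'$. By (3), $\rho_k(g_b(y))\le g_{\rho b}(u')=u'$. Maximality of $y$ gives $g_b(y)\le y$. Hence $u\le y$ and $\rho_ku\le u'$.

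In both cases

$$S_{k-1}(\rho b)=S_k(\rho b,u')\ge S_k(\rho(b,u))\ge\rho S_k(b,u)=\rho S_{k-1}(b).$$

This proves Claim 2.

Apply Claim 2 with $k=m$ and $b=a$. Since $\rho a=a$, we obtain $v\ge\rho v\ge v+w$. This contradicts the positivity of some $w_j$. ∎

**Corollary 6.** If $a$ has common denominator $N$, then $S_m(a)$ has a common denominator at most $N\Delta$.

*Proof.* By Lemma 5 we can choose $n-m$ of the equations that determine the last $n-m$ coordinates. Multiply them by $H$ and apply Cramer's rule. ∎

Let $R_k$ be the set of vectors in $[0,1]^k$ that have a common denominator at most $\Delta^k$. By Corollary 6, $a\in R_{k-1}$ implies $(a,p(a))\in R_k$.

Fix an index $i$ and a rational $q$. Let $U_0(x)$ be the statement $x_i\ge q$, and define

$$U_k(x)=\begin{cases}U_{k-1}(x)\ \wedge\ f_k(x)\ge x_k&\text{if }\sigma_k=\nu,\\ U_{k-1}(x)\ \vee\ f_k(x)>x_k&\text{if }\sigma_k=\mu.\end{cases}$$

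Let $\mathsf Q_k$ be $\exists$ if $\sigma_k=\nu$, and $\forall$ if $\sigma_k=\mu$.

**Lemma 7.** $U_0(S_0)$ holds if and only if $\mathsf Q_1x_1\cdots\mathsf Q_nx_n\,U_n(x)$, where $x_k$ ranges over the numbers with $(x_1,\dots,x_k)\in R_k$. In particular, two systems of height $H$ that have the same signs and agree on $R_n$ have the same solution.

*Proof.* It suffices to show, for $a\in R_{k-1}$, that

$$U_{k-1}(S_{k-1}(a))\iff\mathsf Q_ky\ \,U_k(S_k(a,y)).$$

Note that $U_{k-1}$ stays true when $x_k,\dots,x_n$ increase.

Let $\sigma_k=\nu$. If the left side holds, then $y=p(a)$ is a witness. Conversely, a witness $y$ has $g_a(y)\ge y$. So $y\le p(a)$ and $S_k(a,y)\le S_{k-1}(a)$, which gives the left side.

Let $\sigma_k=\mu$. The right side at $y=p(a)$ gives the left side. Conversely, assume the left side. Every $y$ satisfies $g_a(y)>y$ or $y\ge p(a)$, and in either case $U_k(S_k(a,y))$ holds. ∎

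**Upper bounds in Theorems 1 and 2.** The quantified numbers in Lemma 7 have polynomial bit length. Membership in $R_k$ and the statement $U_n$ are decidable in polynomial time. So model checking is in PSPACE. With $k$ blocks it is in $\Sigma_k^p$ or $\Pi_k^p$, according to the first sign. The value has denominator at most $\Delta$, so binary search and continued fractions recover it exactly. ∎

## 4. Lower bounds

A term $G(z)$ is monotone, but $G(z)-z$ need not be. We show that this difference can carry out an arbitrary computation.

Write $\operatorname{av}(s,t)=\frac12s\oplus\frac12t$ and $I=[\frac14,\frac34]$. Every term $t(z)$ has a dual of linear size that computes $1-t(1-z)$ [14]. To form it, exchange $\mu$ with $\nu$, $\sqcup$ with $\sqcap$, and $\oplus$ with $\odot$. Replace each constant $q$ by $1-q$, and each operation $q(\cdot)$ by $q(\cdot)\oplus(1-q)$. For formulas, also exchange $\Diamond$ with $\Box$ and $P$ with $\overline P$.

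**Lemma 8.** Let $C$ be a Boolean circuit on $N$-bit integers, and let $A=\{j/2^N: C(j)=1\}$. In polynomial time one can construct a term $G_A^\nu(z)$ with only $\nu$-binders and a term $G_A^\mu(z)$ with only $\mu$-binders such that, for all real $z\in I$,

$$G^\nu_A(z)\ge z\iff z\in A\iff G^\mu_A(z)\le z .$$

*Proof.* It suffices to construct $G_A^\nu$. For $G_A^\mu$, take the dual of the term for $\{1-z:z\in A\cap I\}$.

*Step 1: a piecewise linear program.* Put $r_N=2^Nz$. For $i=N-1,\dots,0$ put

$$b_i=\min(1,\max(0,r_{i+1}-2^i+1)),\qquad r_i=r_{i+1}-2^ib_i .$$

Let $\tilde C(b)\in[0,1]$ be the result of evaluating $C$ with $\min$, $\max$ and $1-x$. Set

$$E(z)=\tilde C(b)-1-|r_0|-\sum_i\min(b_i,1-b_i).$$

If $2^Nz$ is an $N$-bit integer, then the $b_i$ are its bits and $r_0=0$. Conversely, $E(z)\ge0$ forces $r_0=0$, all $b_i\in\{0,1\}$, and $\tilde C(b)=1$. Thus $E(z)\ge0$ if and only if $z\in A$. The function $E$ has a straight-line program of polynomial length that starts from $z$ and $1$ and uses addition, negation and $\max$.

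*Step 2: scaling.* We turn this program into a sequence of functions $h_1,\dots,h_J$ of $z$, where $h_J$ is a positive multiple of $E$ and each $2h_j$ has one of the forms

$$\tfrac z4,\qquad \tfrac14,\qquad -h_a,\qquad \tfrac12(h_a+h_b),\qquad\max(h_a,h_b)\qquad(a,b<j).$$

Start with $z/8$ and $1/8$. The last form with $a=b$ halves a function. So after $i$ instructions we can keep all values computed so far at the common scale $4^{-i}/8$. The length $J$ is at most quadratic in the length of the program. By induction, $|h_j|\le\frac18$ on $I$.

*Step 3: monotone simulation.* Take variables $x_j$ and $\bar x_j$ with *intended values* $z+h_j(z)$ and $z-h_j(z)$. Define terms $u_j,\bar u_j$ as follows.

| $2h_j$ | $u_j$ | $\bar u_j$ |
|---|---|---|
| $z/4$ | $z\oplus\frac14z$ | $\frac34z$ |
| $1/4$ | $z\oplus\frac14$ | $z\odot\frac34$ |
| $-h_a$ | $\bar x_a$ | $x_a$ |
| $(h_a+h_b)/2$ | $\operatorname{av}(x_a,x_b)$ | $\operatorname{av}(\bar x_a,\bar x_b)$ |
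| $\max(h_a,h_b)$ | $x_a\sqcup x_b$ | $\bar x_a\sqcap\bar x_b$ |

Suppose $z\in I$ and the variables of index below $j$ have their intended values. Then $u_j=z+2h_j$ and $\bar u_j=z-2h_j$. So the intended values of $x_j$ and $\bar x_j$ are $\operatorname{av}(z,u_j)$ and $\operatorname{av}(z,\bar u_j)$.

*Step 4: sharing.* Substituting these definitions into one another could take exponential space. We bind the variables instead. For terms $u,\bar u$ that do not contain $x$, define

$$\operatorname{Let}(x,u,\bar u;T)=\operatorname{av}\bigl(\nu x.\operatorname{av}(u,\,z\sqcap T),\ \operatorname{av}(z,\bar u)\bigr).$$

Suppose $u+\bar u=2z$, and put $s=\operatorname{av}(z,u)$. Then $\operatorname{av}(z,\bar u)=2z-s$. The greatest fixed point is at most $s$. It equals $s$ exactly when $s$ is a fixed point, that is, when $T[x:=s]\ge z$. Therefore

$$\operatorname{Let}(x,u,\bar u;T)\ge z\iff T[x:=s]\ge z. \tag{4}$$

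Start with $T=x_J$. For $j=J,\dots,1$, replace $T$ by

$$\operatorname{Let}\bigl(x_j,u_j,\bar u_j;\operatorname{Let}(\bar x_j,\bar u_j,u_j;T)\bigr).$$

Each step uses $T$ once, so the resulting term $G_A^\nu$ has polynomial size. Applying (4) from the outside inwards gives every variable its intended value. Hence $G_A^\nu(z)\ge z$ if and only if $z+h_J(z)\ge z$, that is, $z\in A$. ∎

### Quantifiers as fixed points

Consider a sentence

$$\exists w_1\,\forall w_2\,\exists w_3\cdots\ C(w_1,\dots,w_k),$$

where $C$ is a circuit and each $w_i$ ranges over $\{1,\dots,M\}$, with $M\ge2$ a power of two given in binary. Deciding its truth is $\Sigma_k^p$-complete for fixed $k$, and PSPACE-complete when $k$ is part of the input.

Put $\delta_i=M^{-i}/8$ and encode partial assignments by

$$\langle w_1,\dots,w_i\rangle=\tfrac12+\sum_{j\le i}(-1)^{j+1}w_j\delta_j\ \in\ I\cap\delta_i\mathbb Z .$$

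Let $z=\langle w_1,\dots,w_{i-1}\rangle$. The codes of its extensions by $w_i$ are exactly the points of $\delta_i\mathbb Z$ in the window

$$(z,\,z+\delta_{i-1}]\quad(i\text{ odd}),\qquad [z-\delta_{i-1},\,z)\quad(i\text{ even}).$$

For each $i$, these windows lie in $I$ and are pairwise disjoint. So codes of a given length can be decoded uniquely, in polynomial time.

For $i<k$ let $A_i=I\cap\delta_i\mathbb Z$. Let $A_k$ consist of the codes of the full assignments that satisfy $C$ if $k$ is odd, and of those that falsify $C$ if $k$ is even. Using Lemma 8, define

$$t_i(y_{i-1})=\begin{cases}\nu y_i.\ (y_{i-1}\oplus\delta_{i-1})\sqcap G^\nu_{A_i}(y_i)\sqcap t_{i+1}(y_i)&i\text{ odd},\\[2pt] \mu y_i.\ (y_{i-1}\odot(1-\delta_{i-1}))\sqcup G^\mu_{A_i}(y_i)\sqcup t_{i+1}(y_i)&i\text{ even},\end{cases}$$

omitting $t_{k+1}$.

**Lemma 9.** Let $z=\langle w_1,\dots,w_{i-1}\rangle$ with $1\le i\le k$. The sentence that remains after fixing $w_1,\dots,w_{i-1}$ is true if and only if $t_i(z)>z$ (for odd $i$) or $t_i(z)\ge z$ (for even $i$).

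*Proof.* Use downward induction on $i$.

Let $i$ be odd. By Knaster–Tarski, $t_i(z)>z$ if and only if the body of $t_i$ is at least $y$ at some $y>z$. This says that $y$ lies in the window, $y\in A_i$, and $t_{i+1}(y)\ge y$. For $i<k$, by induction, such a $y$ is exactly the code of a choice of $w_i$ that makes the remaining sentence true. For $i=k$ the same follows from the definition of $A_k$.

Let $i$ be even. Then $t_i(z)<z$ if and only if the body is at most $y$ at some $y<z$. This says that $y$ lies in the window, $y\in A_i$, and $t_{i+1}(y)\le y$. As before, such a $y$ is exactly the code of a choice of $w_i$ that makes the remaining sentence false. ∎

**Hardness for terms.** If the sentence is false, then $t_1(\frac12)\le\frac12$. If it is true, the witness in the proof of Lemma 9 gives $t_1(\frac12)\ge\frac12+\delta_1$. Hence the closed term

$$t=\nu y.\ y\odot\bigl(t_1(\tfrac12)\oplus(\tfrac12-\delta_1)\bigr)$$

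has value 1 if the sentence is true, and value 0 otherwise. It belongs to $\mathcal N_k$ and is constructible in polynomial time, also when $k$ is part of the input. Its dual handles $\mathcal M_k$. This completes Theorem 1 and part 1 of Theorem 2. ∎

**Hardness for a fixed formula.** All constants in $t$ are dyadic. The only scalars other than $\frac12$ are $\frac14$ and $\frac34$, and these are applied only to variables. Using binary expansions, rewrite $t$ with the single constant 1 and the single scalar $\frac12$. The translation of Section 2 then gives a system with $k$ blocks whose right-hand sides have the forms

$$1,\qquad\tfrac12x_a,\qquad x_a\circ x_b\quad(\circ\in\{\sqcup,\sqcap,\oplus,\odot\}). \tag{5}$$

Here a copy of $x_a$ is written $x_a\sqcup x_a$. The first coordinate of the solution is the value of $t$.

Build a Markov chain with states $j,j_L,j_R$ for each equation $j$. State $j$ moves to $j_L$ and $j_R$ with probability $\frac12$ each. These move with probability 1 to the operands $a$ and $b$ of equation $j$, where unused operands are chosen arbitrarily. Label $j_L$ by $\mathsf L$ and $j_R$ by $\mathsf R$. Label $j$ by a proposition $\mathsf B_i$ for its block, and by $\mathsf P_1$, $\mathsf P_{1/2}$ or $\mathsf P_\circ$ for its form in (5). Put

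$$V=\bigsqcup_{i\le k}(\mathsf B_i\sqcap X_i),\qquad V_L=\Diamond(\mathsf L\sqcap\Diamond V)\oplus\Diamond(\mathsf L\sqcap\Diamond V),$$

and define $V_R$ likewise. At state $j$, the value of $V_L$ is $X_i(a)$, where $i$ is the block of $a$. Similarly $V_R$ reads the operand $b$. Let

$$\Phi_k=\nu X_1\,\mu X_2\cdots\tau_kX_k.\ \ \mathsf P_1\sqcup(\mathsf P_{1/2}\sqcap\tfrac12V_L)\sqcup\bigsqcup_\circ\bigl(\mathsf P_\circ\sqcap(V_L\circ V_R)\bigr).$$

At state $j$, the body of $\Phi_k$ is the $j$-th coordinate of the body of (1). At the auxiliary states it is 0, and the values there are never read. So $\Phi_k$ has the value of $t$ at state 1. It lies in $\mathcal N_k$ and depends only on $k$. Its dual handles $\mathcal M_k$. This completes Theorem 2. ∎

**Proof of Corollary 4.** For membership in NP, guess an argument of each maximum and solve the resulting linear program.

For hardness, take the system (5) with $k=1$. Its solution is the greatest fixed point of $f$. So the sentence is true if and only if some $x\in[0,1]^n$ satisfies $x\le f(x)$ and $x_1=1$. These conditions can be written with the given constraints, using two variables fixed to $1$ and $-1$:

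* $x\le y$ is $x\le\max(y,y)$, and $0\le x$ is $1\le x+1$;
* $x\le y\odot z$ is expressed with fresh variables $o,u,u'$ by $x\le\max(o,u)$, $\ o\le1+(-1)$, $\ u\le u'+(-1)$ and $u'\le y+z$;
* the other forms in (5) are immediate.

The feasible set is a finite union of rational polyhedra. It therefore has a rational point if it has a real one. ∎

## 5. Polynomial time with one Łukasiewicz connective

We use the following recent result, due to OpenAI. See [16, Theorem 4.1] for an exposition, and [17] for the finite-precision form used here.

**Contraction theorem.** Let $F:[-1,1]^n\to[-1,1]^n$ be $(1-2^{-b})$-Lipschitz in the $\ell_\infty$ norm. Suppose an oracle evaluates $F$ at dyadic points to any requested number of bits. Then a deterministic algorithm finds a point within $2^{-k}$ of the fixed point of $F$ in time polynomial in $n$, $b$ and $k$.

Call a system *positive* if every member of every $L_j$ has a nonnegative constant term. A formula without $\odot$ translates to a positive system.

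For a formula without $\oplus$, replace $f(x)$ by $1-f(1-x)$ and exchange the signs. This complements the solution and turns tests into tests. It turns the atom $a\cdot x+c$ into $a\cdot x+1-c-\sum_i a_i$. The new constant term is nonnegative for constants, scalar multiples, expectations and $x+y-1$.

So it suffices to solve positive systems in polynomial time.

### 5.1 Systems without tests

We perturb the equations by geometrically decreasing amounts, as in the reductions from parity to mean-payoff objectives [5, 10]. In our setting, coefficients may sum to more than one. We prove correctness by a polyhedral argument.

**Lemma 10.** Consider a positive system of height $H$ without tests, in which every $f_j$ is at least $2/H$ on $[0,\infty)^n$. Given $H$, the signs, and an oracle that evaluates $f$ at nonnegative rational points, the solution is computable in time polynomial in $n$ and $\log H$.

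The expressions $f_j$ are not part of the input and may be exponentially large.

*Proof.* Since $f$ takes values in $[0,1]$, the recursion of Section 2 defines $S_k$, $g_a$ and $p$ for all nonnegative arguments.

*Step 1: subhomogeneity.* Positivity gives $f(\lambda x)\le\lambda f(x)$ for $\lambda\ge1$. We show by downward induction that $p$ and the $S_k$ satisfy the same inequality. If $S_k$ does, then

$$g_{\lambda a}(\lambda y)\le\lambda g_a(y).$$

For $\sigma_k=\mu$, taking $y=p(a)$ gives $g_{\lambda a}(\lambda p(a))\le\lambda p(a)$. For $\sigma_k=\nu$, taking $y=p(\lambda a)/\lambda$ gives $g_a(y)\ge y$. In both cases $p(\lambda a)\le\lambda p(a)$, and the inequality for $S_{k-1}$ follows.

A monotone map with this property and with positive values is $\ell_\infty$-nonexpansive in logarithmic coordinates. In particular, $p$ is continuous on vectors with positive entries.

Moreover $g_a(y)/y$ is nonincreasing in $y>0$, and it equals 1 at $p(a)$. Put $s_k=1$ if $\sigma_k=\nu$, and $s_k=-1$ if $\sigma_k=\mu$. Then, for $y>0$,

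$$s_k\,(y-g_a(y))>0\ \Longrightarrow\ s_k\,(y-p(a))>0. \tag{6}$$

*Step 2: a perturbed fixed point.* Put

$$\varepsilon=\frac1{32H^2\Delta^3},\qquad K=[1/H,\,2]^n,\qquad F_j(x)=(1+s_j\varepsilon^j)f_j(x).$$

The map $F$ sends $K$ to $K$ and is nonexpansive in logarithmic coordinates. Rescaling the cube $\log K$ gives a nonexpansive map $\tilde F$ of $[-1,1]^n$. Using the oracle, we can evaluate $\tilde F$ in time polynomial in $n$, $\log H$ and the number of bits.

Apply the contraction theorem to $(1-2^{-b})\tilde F$ with $k=b$. This yields a point that $\tilde F$ moves by at most $3\cdot2^{-b}$. Choose $b$ polynomially large, return to the original coordinates, and round. We obtain a rational $x\in K$ with $\|F(x)-x\|_\infty\le\varepsilon^n/H$.

Define the residuals $r_j(y)=s_j(y_j-f_j(y))$. Since $2/H\le f_j\le1$,

$$\varepsilon^j/H\le r_j(x)\le2\varepsilon^j. \tag{7}$$

*Step 3: a polytope containing $x$.* Consider the points of $K$ that satisfy every inequality $\ell\le\ell'$ (with $\ell,\ell'\in L_j$, $j\le n$) that holds at $x$. On this set each $f_j$ coincides with a single member of $L_j$, so each $r_j$ is affine. Let $Q$ be the polytope cut out of this set by $r_1,\dots,r_n\ge0$. It contains $x$.

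By Cramer's rule, each vertex of $Q$ has a common denominator at most $\Delta$. So at a vertex, each $r_j$ is either 0 or lies in $[1/(H\Delta),2]$.

Write $x$ as a convex combination of vertices. Let $m_j$ be the total weight of the vertices with $r_j>0$. By (7),

$$\frac{\varepsilon^j}{2H}\le m_j\le2H\Delta\varepsilon^j .$$

Hence, for $0\le k\le n$,

$$\sum_{j>k}m_j\le4H\Delta\varepsilon^{k+1}=\frac{\varepsilon^k}{8H\Delta^2}. \tag{8}$$

Let $Q_k=\{y\in Q: r_j(y)=0\text{ for all }j>k\}$. For $k\ge1$ the bound in (8) is less than $m_k$. So $Q_k$ contains a vertex $u^k$ with $r_k(u^k)>0$.

*Step 4: every $y\in Q_k$ satisfies $y=S_k(y_{\le k})$.* This is trivial for $k=n$. Assume it for some $k\ge1$, and let $y\in Q_{k-1}\subseteq Q_k$. Then $g_{y_{<k}}(y_k)=f_k(y)=y_k$. Since $p(y_{<k})$ is the extremal fixed point,

$$s_k\,(y_k-p(y_{<k}))\le0 .$$

For $0<t\le1$, the point $y'=(1-t)y+tu^k$ lies in $Q_k$ and has $r_k(y')>0$. The induction hypothesis and (6) give $s_k(y'_k-p(y'_{<k}))>0$. Letting $t\to0$ and using the continuity of $p$, we conclude that $y_k=p(y_{<k})$. Thus $y=S_{k-1}(y_{<k})$.

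*Step 5: rounding.* By Step 4, every vertex in $Q_0$ equals $S_0$. By (8) with $k=0$,

$$\|x-S_0\|_\infty\le\frac2{8H\Delta^2}<\frac1{2\Delta^2}.$$

The coordinates of $S_0$ have denominators at most $\Delta$, so continued fractions recover them from $x$. ∎

**Lemma 11.** Given signs $\sigma_1,\dots,\sigma_n$ and an oracle for a monotone map $G:(\{0,1\}^m)^n\to\{0,1\}^m$, the vector

$$\sigma_1b^1\cdots\sigma_nb^n.\ G(b^1,\dots,b^n)$$

is computable in time polynomial in $m$ and $n$.

*Proof.* This vector is the first block of the solution of the Boolean system with blocks $b^i=_{\sigma_i}G(b^1,\dots,b^n)$.

Represent false by $\frac12$ and true by 1. Write each coordinate $G_j$ in monotone disjunctive normal form. Read this as a max–min expression and clip it to $[\frac12,1]$. The resulting real system satisfies the hypotheses of Lemma 10 with $H=4$.

We can evaluate this expression at $x$ without writing it down. Find the largest $t\in\{1,x_1,\dots,x_{mn}\}$ such that $G_j$ accepts the Boolean vector $([x_i\ge t])_i$, and clip $t$ to $[\frac12,1]$. If there is no such $t$, the value is $\frac12$.

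It remains to compare the real and Boolean systems. The equations in Lemma 5 now have the forms $x_j=x_i$ and $x_j=c$ with $c\in\{0,\frac12,1\}$. Let $a\in\{\frac12,1\}^k$. If $S_k(a)$ had a coordinate in $(\frac12,1)$, we could shift all coordinates with that value and keep these equations true. This contradicts Lemma 5. So $S_k(a)\in\{\frac12,1\}^n$. By downward induction on $k$, the extremal real fixed points at Boolean parameters are the extremal Boolean ones. ∎

### 5.2 Separating the tests

The next lemma is an algebraic counterpart of the separation of obligations from probabilistic behaviour in [7].

For any system, let $\theta(x)\in\{0,1\}^m$ list the values of its outermost tests. For $b\in\{0,1\}^m$, let $f^b$ be the system obtained by replacing these tests by the constants $b$. Then $f(x)=f^{\theta(x)}(x)$. Write $S_k^b$, $g_a^b$ and $p^b$ for the maps associated with $f^b$. They are monotone in $b$.

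**Lemma 12.** For every $a\in[0,1]^k$:

1. $S_k(a)=S_k^b(a)$ for $b=\theta(S_k(a))$.
2. $\theta(S_k(a))=\sigma_{k+1}b^{k+1}\cdots\sigma_nb^n.\ \theta(w)$, where each $b^j$ ranges over $\{0,1\}^m$, and $w$ is defined by $w_{\le k}=a$ and $w_j=p^{b^j}(w_{<j})$ for $j>k$.

*Proof.* Both parts are trivial for $k=n$. Assume them for $k$, and let $a\in[0,1]^{k-1}$. We treat $\sigma_k=\mu$. The case $\nu$ follows by reversing all inequalities. Put

$$\beta(y)=\theta(S_k(a,y)),\qquad u=p(a),\qquad b^*=\beta(u)=\theta(S_{k-1}(a)).$$

Part 1 of the induction hypothesis gives

$$g_a(y)=g_a^{\beta(y)}(y)\quad\text{for all }y. \tag{9}$$

So $u$ is a fixed point of $g_a^{b^*}$, and $u'=p^{b^*}(a)$ satisfies $u'\le u$. Then $\beta(u')\le b^*$, and (9) gives $g_a(u')\le g_a^{b^*}(u')=u'$. Hence $u\le u'$, so $u=u'$. Therefore

$$S_{k-1}^{b^*}(a)=S_k^{b^*}(a,u)=S_k(a,u)=S_{k-1}(a),$$

which is part 1.

For part 2, by the induction hypothesis we must show that $b^*$ is the least fixed point of $b\mapsto\beta(p^b(a))$. It is a fixed point because $u'=u$. Let $b$ be any fixed point, and put $y=p^b(a)$. Then $\beta(y)=b$, so (9) gives $g_a(y)=g_a^b(y)=y$. Hence $y\ge u$, and $b=\beta(y)\ge b^*$. ∎

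### 5.3 Proof of Theorem 3

Take a positive system of height $H$, and put $\eta=1/(H\Delta^n)$. On $R_n$, each $f_j$ is either 0 or at least $\eta$. Hence $\min(f_j,[f_j\ge\eta])$ agrees with $f_j$ on $R_n$, and it still has height $H$. By Lemma 7, replacing each $f_j$ by this function preserves the solution. The same function can be written as

$$\min\bigl(\max(f_j,\eta),\ [f_j\ge\eta]\bigr).$$

From now on we use these expressions as the right-hand sides. The new system is positive and has height $H'=2/\eta$, as does each $f^b$. The number $\log H'$ is polynomial in the input size. Each $f_j^b$ is either identically 0 or everywhere at least $\eta$.

We can compute $S_k^b(a)$ in polynomial time for any $b$ and any rational $a\in[0,1]^k$. Substitute $a$ for the first $k$ variables. Substitute 0 for the remaining variables whose right-hand side is identically 0. Lemma 10 applies to the equations that are left, with height $(n+1)NH'$, where $N$ is a common denominator of $a$.

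Now consider the monotone map $G(b^1,\dots,b^n)=\theta(w)$ from part 2 of Lemma 12, with $k=0$. Evaluating $G$ takes $n$ computations of the kind just described. By Corollary 6, each of them multiplies the common denominator of $w_1,\dots,w_j$ by at most $(2nH'^2)^n$. So all numbers have polynomial bit length, and $G$ is computable in polynomial time.

Lemma 11 and part 2 of Lemma 12 now give $b^*=\theta(S_0)$ in polynomial time. By part 1 of Lemma 12, the solution is $S_0^{b^*}$, which takes one more computation. ∎

## 6. The definable functions

A function $[0,1]^n\to[0,1]$ is *piecewise linear* if its graph is a finite union of sets, each defined by finitely many strict or weak linear inequalities. It need not be continuous. Mio and Simpson showed that terms define monotone piecewise linear functions, and asked whether the converse holds [14, Section 2]. It does, by an argument related to the description of max-closed sets in [2].

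**Proposition 13.** Every monotone rational piecewise linear function $f:[0,1]^n\to[0,1]$ is defined by a term. The same holds for real coefficients if real scalars and constants are allowed.

*Proof.* For each nonempty piece $C$ of the graph, let

$$C'=\{(x,y)\in\mathbb R^{n+1}: x\ge x'\text{ and }y\le y'\text{ for some }(x',y')\in C\}.$$

By monotonicity, $f(x)=\max_C\sup\{y:(x,y)\in C'\}$.

By Fourier–Motzkin elimination, $C'$ is defined by finitely many strict or weak linear inequalities. It is nonempty, and it is closed under increasing $x$ and decreasing $y$. So each inequality can be written as $y\lhd\ell(x)$ or $0\lhd\ell(x)$, where $\lhd$ is $<$ or $\le$ and $\ell$ has a nonnegative linear part.

For each $C$, take the minimum of the functions $\ell$ of the first kind, clipped to $[0,1]$, and the tests $[0\lhd\ell]$ of the second kind. Then $f$ is the maximum of these minima.

It remains to define the clipping of $\ell=a\cdot x+c$. Write $c=c^+-c^-$ for the positive and negative parts of $c$, and choose a positive integer $N\ge\sum_i a_i+|c|$. The term

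$$\Bigl(\bigoplus_i\tfrac{a_i}Nx_i\ \oplus\ \tfrac{c^+}N\Bigr)\odot\Bigl(1-\tfrac{c^-}N\Bigr)$$

has value $\max(0,\ell/N)$. Its $N$-fold $\oplus$-sum is the clipping of $\ell$. Finally, the test $[0\lhd\ell]$ is a threshold at $\frac12$ applied to the clipping of $\ell+\frac12$. ∎
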